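\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Margin Isomorphism]{Prices, Margins, and Equilibrium:\\ A Short Proof of the Margin Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What does it take to separate competition from demand in a market with dispersed prices? Albrecht and Whitmeyer show that price competition with arbitrary consideration sets has an equilibrium, and that its equilibria correspond one-to-one with those of a margin game that involves neither demand nor cost. We prove their theorem in full without the theory of discontinuous games. The correspondence is one payoff identity. Existence follows from one explicit continuous map, which redraws the firms' margins in proportion to their summed gains from deviating. If there were no equilibrium, the summed gain at a fixed point of this map would be almost surely positive and yet have mean zero.
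\end{abstract}

\maketitle

\section{Introduction}

When consumers compare different sets of sellers, firms typically randomize their prices, so a cost shock moves a whole distribution. \citet{AW} analyze this movement with their $\mu$-isomorphism (their Theorem~3.3). Once each price is replaced by the normalized profit it earns per customer, the set of equilibria no longer depends on demand or cost. Their pass-through formulas come from differentiating the map back to prices.

The theorem combines two claims. One is a \textit{correspondence} between the equilibria of two games, which is a change of variables. The other, recorded in a footnote to the theorem, is that these equilibria \textit{exist}. This is the harder claim, because payoffs jump when prices tie. Albrecht and Whitmeyer obtain it by checking four hypotheses and invoking \citet[Theorem~5]{DM}. The proof of that result solves a sequence of finite games, extracts a weak limit of their equilibria, and controls the atoms of the limit.

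This paper replaces that whole chain with a direct argument. A firm's payoff from a deviation varies continuously with the strategy profile, provided that we measure the change by integrating over deviations. Its current profit does not vary continuously, but industry profit does. Hence the \emph{sum} of the firms' gains from deviating is continuous in this integrated sense. We use its positive part as a probability density and take marginals. This defines a continuous map on strategy profiles, to which Schauder's theorem applies.

The argument needs no approximating games, no auxiliary tie-breaking rule, and no semicontinuity or payoff-security conditions. Beyond elementary integration, it uses only the theorems of Helly and Schauder, neither of which concerns games or discontinuous payoffs.

\subsection{Road map} \S\ref{sec:model} describes the market. \S\ref{sec:iso} states the theorem and explains the idea of the proof. Appendix~\ref{app:proofs} contains the proofs.

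\subsection{Related Literature}

We draw on work about price dispersion and work about equilibrium existence.

The model is that of \citet{AV}, with downward-sloping demand as in \citet{AW}. The latter trace the irrelevance of demand to informal remarks in \citet{McAfee} and \citet{AV}. The theorem and the change of variables are Albrecht and Whitmeyer's, and our proof of the correspondence only condenses theirs. Their existence proof also uses the two economic facts on which ours rests: ties do not affect industry profit, and a small price cut cannot cost much. Our contribution is the short route from these facts to an equilibrium.

The other routes that we know go through a general theorem on discontinuous games. For consideration sets with at most two firms, \citet[Theorem~4.3]{BLN} obtain an equilibrium with an endogenous sharing rule from \citet{SZ}, and then show that the rule is immaterial. One can instead verify the better-reply security of \citet{Reny}; see \citet{OS} for games with ties. Closest to our approach are \citet{BTZ} and \citet{PY}, who also sum payoffs across players and obtain general existence theorems from a transfer-continuity condition on the sum. These theorems cover far more games than we do. In the present game the sum is Lipschitz in an $L^1$ norm, which lets us write down a continuous map and bypass them. Some fixed-point step is to be expected: \citet{HS} show that computing an approximate equilibrium is PPAD-complete even when no consumer considers more than two firms.

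Our map combines two classical ideas. Weighting actions by the positive part of their gains comes from \citet{Nash}, and \citet{HOR} do this on a continuum of actions by means of a reference measure. Summing gains across players comes from \citet{NI}. We have not seen the combination used to remove the discontinuity of a pricing game.

\section{Model}\label{sec:model}

Let $N=\{1,\dots,n\}$ be the set of firms. Each has marginal cost $c\in[0,1)$ and posts a price in $[c,1]$.

\begin{definition}
A \emph{consideration structure} assigns a weight $\alpha_S\ge0$ to each $S\subseteq N$, with $\sum_S\alpha_S=1$. The weight $\alpha_S$ is the share of consumers who see the prices of the firms in $S$ and no others.
\end{definition}

A consumer with $S\neq\emptyset$ who faces prices $\mathbf p$ picks a firm uniformly from $M_S(\mathbf p)\coloneqq\arg\min_{j\in S}p_j$. At price $p$ she buys $x(p)$ units, which earns the seller the \emph{effective margin} $m(p)\coloneqq(p-c)x(p)$. We keep both assumptions of \citet{AW}.

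\begin{assumption}\label{ass:demand}
Demand $x\colon(0,1]\to\R_+$ is nonincreasing and continuously differentiable, and $x(1)>0$.
\end{assumption}

\begin{assumption}\label{ass:invertible}
The effective margin satisfies $m'>0$ on $[c,1]$.\footnote{As in \citet{AW}, pricing at cost earns $m(c)=0$. This includes the case $c=0$, where $x(c)$ itself is undefined.}
\end{assumption}

Firms randomize independently according to a profile $F=(F_1,\dots,F_n)$ of CDFs. The mass of consumers that firm $i$ serves at price $p$ is
\[\label{eq:demand}\tag{Demand}
q_i(p,F)\coloneqq\sum_{S\ni i}\alpha_S\,
\E_{p_{-i}\sim F_{-i}}\!\left[\frac{\mathbf 1\{i\in M_S(p,p_{-i})\}}{|M_S(p,p_{-i})|}\right]\in[0,1],
\]
and its profit is $\Pi_i(p,F)\coloneqq m(p)\,q_i(p,F)$. The function $q_i(\cdot,F)$ is nonincreasing, because a firm that is among the cheapest in $S$ becomes the only cheapest after any price cut.

\begin{definition}\label{def:eq}
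A profile is an \emph{equilibrium} if it is a mixed-strategy Nash equilibrium: each firm puts probability one on its set of best responses.
\end{definition}

Albrecht and Whitmeyer phrase this condition in terms of supports. Remark~\ref{rem:support} compares the two formulations.

\section{The \texorpdfstring{$\mu$}{mu}-Isomorphism}\label{sec:iso}

\subsection{Normalized Effective Margins}

We measure each price by what it earns per customer, relative to the highest price.

\begin{definition}
The \emph{normalized effective margin} is $\mu(p;c)\coloneqq m(p)/m(1)$.
\end{definition}

\begin{lemma}\label{lem:inverse}
Under Assumptions~\ref{ass:demand} and~\ref{ass:invertible}, $\mu(\cdot\,;c)$ is an increasing homeomorphism from $[c,1]$ onto $[0,1]$.
\end{lemma}

Write $\phi(\cdot,c)$ for its inverse.

\subsection{The Main Isomorphism Result}

We use $F$ for profiles of price CDFs and $G$ for profiles of margin CDFs.

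\begin{definition}\label{def:margin}
In the \emph{margin game}, each firm's action is a number $t\in[0,1]$. Against the profile $G$, firm $i$ earns $u_i(t,G)\coloneqq t\,q_i(t,G)$, where $q_i$ is given by \eqref{eq:demand} with margins in place of prices.
\end{definition}

\begin{lemma}\label{lem:existence}
For every consideration structure, the margin game has an equilibrium.
\end{lemma}

\begin{theorem}[\citealp{AW}]\label{thm:iso}
Fix any consideration structure, any $c\in[0,1)$, and any demand satisfying Assumptions~\ref{ass:demand} and~\ref{ass:invertible}. Define $\Phi(F)_i(t)\coloneqq F_i(\phi(t,c))$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\Phi$ maps the equilibria of the pricing game bijectively onto those of the margin game, and both sets are nonempty.
\item The set of equilibrium profiles of margin distributions is determined by $(\alpha_S)_{S\subseteq N}$ alone. It is the same for all such $x(\cdot)$ and $c$.
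\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:support}
\citet{AW} ask that every price in a firm's support be a best response. If ``support'' means a set of probability one, this is Definition~\ref{def:eq}. If it means the closed support, the requirement is stronger. Our proof of the bijection and of (b) covers both readings. Existence must be understood in the Nash sense, as it is in their Lemma~3.2, because it can fail under the stronger reading (\S\ref{app:support}).
\end{remark}

\subsection{Economic Intuition}

Nash's existence proof shifts probability toward the actions that beat a player's current payoff. In a pricing game that benchmark jumps. Suppose that all consumers compare two firms and that one firm sets the margin $1/2$. As its rival's margin rises through $1/2$, the rival's profit drops from nearly $1/2$ to $0$. But the jump is a transfer between the firms, and their total profit barely moves.

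We therefore use industry profit as the benchmark. Pick one candidate margin for each firm, compute what each would earn as a \emph{unilateral} deviation, and call the list profitable if these earnings add up to more than industry profit. Out of equilibrium, profitable lists have positive volume, since a profitable list stays profitable when its entries are cut slightly. Draw a profitable list at random, and let each firm adopt the distribution of its own entry. This never reproduces the original profile, because a firm gains nothing on average by deviating to its own strategy. Yet if there were no equilibrium, the procedure would be defined and continuous everywhere, and so it would have to reproduce some profile.

\appendix

\section{\texorpdfstring{\S\ref{sec:iso}}{Section 3} Proofs}\label{app:proofs}

We use two classical results.

\smallskip
\noindent\textit{Helly's selection theorem.} Every sequence of CDFs of probability measures on $[0,1]$ has a subsequence that converges to another such CDF at all continuity points of the limit.

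\smallskip
\noindent\textit{Schauder's theorem} \citep{Schauder}. A continuous map $T$ from a nonempty compact convex subset $K$ of a Banach space into $K$ has a fixed point.\footnote{This is a short step from Brouwer's theorem, by a standard argument. Cover $K$ by open $\varepsilon$-balls centered at $y_1,\dots,y_k\in K$. Let $P(y)$ be the average of the $y_l$ with weights proportional to $(\varepsilon-\|y-y_l\|)^+$, so that $P$ is continuous and $\|P(y)-y\|<\varepsilon$ on $K$. Brouwer's theorem gives a fixed point $y$ of $P\circ T$ in the convex hull of the $y_l$, and then $\|T(y)-y\|<\varepsilon$. Since $\varepsilon$ is arbitrary, the minimum of $\|T(y)-y\|$ over $K$ is zero.}

\subsection{Proof of Lemma~\ref{lem:inverse}}

\begin{proof}
By Assumption~\ref{ass:invertible}, $m$ is continuous and strictly increasing on $[c,1]$. Since $m(c)=0$, the ratio $m/m(1)$ rises from $0$ to $1$.
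\end{proof}

\subsection{Proof of Lemma~\ref{lem:existence}}

Let $K$ be the set of profiles of CDFs on $[0,1]$, with distance $\|G-H\|\coloneqq\sum_j\int_0^1|G_j-H_j|\,dt$. CDFs that agree almost everywhere are equal, so $K$ is a convex subset of $(L^1[0,1])^n$. It is compact by Helly's theorem and bounded convergence. For $G\in K$ and $\mathbf t\in[0,1]^n$, define \emph{industry profit} and the \emph{summed gain} by
\[
R(G)\coloneqq\sum_i\int u_i(t,G)\,dG_i(t)
\qquad\text{and}\qquad
g_G(\mathbf t)\coloneqq\sum_i u_i(t_i,G)-R(G).
\]
Write $g_G^+\coloneqq\max\{g_G,0\}$. Integrals over $[0,1]^n$ are with respect to Lebesgue measure.

\begin{proof}
Suppose that no $G\in K$ is an equilibrium.

\smallskip
\noindent\textbf{1. For every $G$, $\int g_G^+>0$.}
We have $\sup_t u_i(t,G)\ge\int u_i(t,G)\,dG_i(t)$ for every $i$, and the inequality is strict for some $i$. So $g_G(\mathbf t)>0$ for some $\mathbf t$. We may take every $t_i>0$, since $u_i(0,G)=0\le u_i(1,G)$. Because $q_i(\cdot,G)$ is nonincreasing and at most $1$,
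\[
u_i(s,G)\ge s\,q_i(t_i,G)\ge u_i(t_i,G)-(t_i-s)\qquad\text{for }0\le s\le t_i.
\]
Hence $g_G>0$ on the box $\prod_i[t_i-\varepsilon,t_i]$ for small $\varepsilon>0$.

\smallskip
\noindent\textbf{2. The map $G\mapsto g_G$ is continuous into $L^1([0,1]^n)$.}
Except at the countably many atoms of the $G_j$, a firm that posts $t$ ties with probability zero. Therefore
\[\label{eq:u}\tag{$A1$}
u_i(t,G)=t\sum_{S\ni i}\alpha_S\prod_{j\in S\setminus\{i\}}\bigl(1-G_j(t)\bigr)\qquad\text{for almost every }t.
\]
A consumer yields the lowest margin in her consideration set, whichever firm serves her. So, with independent draws $\mu_j\sim G_j$,
\[\label{eq:R}\tag{$A2$}
R(G)=\sum_{S\ne\emptyset}\alpha_S\,\E\Bigl[\min_{j\in S}\mu_j\Bigr]
=\sum_{S\ne\emptyset}\alpha_S\int_0^1\prod_{j\in S}\bigl(1-G_j(t)\bigr)\,dt.
\]
Numbers in $[0,1]$ satisfy $|\prod_j a_j-\prod_j b_j|\le\sum_j|a_j-b_j|$, and the $\alpha_S$ sum to one. Thus \eqref{eq:u} and \eqref{eq:R} give $\int|g_G-g_H|\le(n+1)\|G-H\|$.

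\smallskip
\noindent\textbf{3. A fixed point gives a contradiction.}
By Steps 1 and 2,
\[
f_G\coloneqq\frac{g_G^+}{\int g_G^+}
\]
is a probability density on $[0,1]^n$ that varies continuously in $L^1$ with $G$. Let $T(G)\in K$ be the profile of its marginal CDFs. Since $|T(G)_i(t)-T(H)_i(t)|\le\int|f_G-f_H|$ for all $i$ and $t$, the map $T$ is continuous. By Schauder's theorem, $T(G)=G$ for some $G$.

Draw $\mathbf t$ from the density $f_G$. Then $g_G(\mathbf t)>0$ almost surely. But each coordinate $t_i$ has CDF $T(G)_i=G_i$. However the coordinates are correlated, linearity of expectation gives
\[
\E\bigl[g_G(\mathbf t)\bigr]=\sum_i\int u_i(t,G)\,dG_i(t)-R(G)=0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}

\begin{proof}
Write $h\coloneqq\mu(\cdot\,;c)$. By Lemma~\ref{lem:inverse}, if $p_j$ has CDF $F_j$, then $h(p_j)$ has CDF $\Phi(F)_j$, and $\Phi$ is a bijection between all price profiles and all margin profiles. Applying the strictly increasing map $h$ to every price leaves each set $M_S$ unchanged. Hence, for all $i$, $p$, and $F$,
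\[\tag{$A3$}
\Pi_i(p,F)=m(1)\,u_i\bigl(h(p),\Phi(F)\bigr).
\]
As $m(1)>0$, $h$ carries firm $i$'s best responses to $F$ onto its best responses to $\Phi(F)$. So $F_i$ is concentrated on the former if and only if $\Phi(F)_i$ is concentrated on the latter.\footnote{The homeomorphism $h$ also carries $\supp F_i$ onto $\supp\Phi(F)_i$, which gives the same equivalence under the closed-support reading in Remark~\ref{rem:support}.} Together with Lemma~\ref{lem:existence}, this proves (a). Part (b) follows because Definition~\ref{def:margin} involves neither $x(\cdot)$ nor $c$.
\end{proof}

\subsection{An Example for Remark~\ref{rem:support}}\label{app:support}

This example is not used in the proofs above. Take the margin game with $n=2$ and $\alpha_{\{1\}}=\alpha_{\{1,2\}}=1/2$, and suppose that every point of each firm's closed support is a best response. Firm 1 earns at least $1/2$ at the margin $1$, so it never goes below $1/2$. Firm 2 can therefore earn a positive profit, and it must do so at $b\coloneqq\max\supp G_2$. Thus $b>0$ and firm 1 puts positive mass on $[b,1]$. It puts none at $b$, since firm 2 would otherwise prefer to undercut $b$ slightly. It puts none on $(b,1)$, where it earns less than $1/2$. So $b<1$, and firm 2 can raise its margin above $b$ without losing a customer. This contradicts the optimality of $b$.

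\end{document}
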